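\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\e}{\varepsilon}
\newcommand{\pP}{{}_pP}
\newcommand{\pZ}{{}_pZ}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CH}{CH}

\title[Exceptional primes for matroids]{On exceptional primes in the
Kazhdan--Lusztig theory of matroids}
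\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the primes $p$ for which the $p$-Kazhdan--Lusztig polynomial of a
matroid differs from the ordinary one grow doubly exponentially in the number of
elements. Every prime occurs for a matroid with $O(\log\log p)$ elements, and
this order is optimal for almost all $p$. We also show that $p$-Kazhdan--Lusztig
polynomials are not valuative for large $p$. The proof finds the characteristic
polynomial of any induced subgraph of a Johnson graph, evaluated at an explicit
integer, inside the local intersection form of a sparse paving matroid.
\end{abstract}

\maketitle

\section{Introduction}

A linear subspace $V\subset\CC^n$ has a natural compactification $Y_V$, its
closure in $(\PP^1)^n$. This variety is usually singular. Its rational
intersection cohomology depends only on the matroid $M$ of $V$. The global Betti
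numbers form the $Z$-polynomial $Z_M(t)$ of \cite{PXY}, and the local ones at the
most singular point form the Kazhdan--Lusztig polynomial $P_M(t)$ of \cite{EPW}.
Braden, Huh, Matherne, Proudfoot and Wang constructed this intersection cohomology
for every matroid, whether or not it comes from a subspace \cite{B2}.

With coefficients of positive characteristic the decomposition theorem can fail,
and the role of intersection cohomology is taken over by parity sheaves
\cite{JMW}. These too have a combinatorial counterpart, the parity module of a
matroid \cite{B3}. It gives polynomials $\pZ_M(t)$ and $\pP_M(t)$ for each prime
$p$. Their coefficients are at least those of $Z_M$ and $P_M$, and for a fixed
matroid there is equality for all but finitely many $p$ \cite[Theorem E]{B3}. Let
us call $p$ \emph{exceptional} for $M$ if $\pZ_M\ne Z_M$. This finiteness
statement gives no bound, and it leaves the following open.

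\begin{question}\label{q}
How large can an exceptional prime for a matroid with $n$ elements be? Can
$\pP_M$ be computed from the same combinatorial data as $P_M$?
\end{question}

Here is some context for this question.
\begin{enumerate}
\item One has $\pZ_M=\sum_F t^{\rk F}\,\pP_{M/F}$, summed over the flats of $M$,
and likewise in characteristic zero \cite[Theorem 1.7]{B3}. So $p$ is exceptional
if and only if $\pP_{M/F}\neq P_{M/F}$ for some flat $F$.
\item The linear coefficient of $\pP_M$ is known \cite[Proposition 1.9]{B3}. It
is governed by the sizes of rank two intervals modulo $p$, and so it only detects
primes $p<n$. It is pointed out in \cite[\S1.2]{B3} that no purely combinatorial
algorithm is known for the higher coefficients. We know of no earlier lower bound
for the largest exceptional prime which is more than linear in $n$.
\item In characteristic zero $P_M$ and $Z_M$ are valuative \cite{AS,FS}. For a
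sparse paving matroid they depend only on the rank, the number of elements and the
number of circuit-hyperplanes (see also \cite{LNR}).
\item For Schubert varieties in the flag variety of $GL_n$, Williamson proved
that the corresponding primes grow at least exponentially in $n$ \cite{W1,W2}.
\end{enumerate}

We will see that matroids have far larger exceptional primes than any of this
suggests. Write $n(p)$ for the least number of elements of a matroid for which $p$
is exceptional.

\begin{thm}\label{thm:growth}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $K$ such that, for every prime $p\ge3$, some
sparse paving matroid $M$ with at most $K\log\log p$ elements has $\pP_M\ne P_M$.
\item If $x$ is large, then all but at most $\sqrt x$ of the primes $p\le x$
satisfy
\[
n(p)\ge\log_2\log_2x-2.
\]
\item As $p\to\infty$ through all primes,
$n(p)\ge(1-o(1))\log\log p/\log\log\log p$.
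\end{enumerate}
\end{thm}

The second half of Question~\ref{q} has a negative answer, already for rational
hyperplane arrangements.

\begin{thm}\label{thm:val}
For every sufficiently large prime $p$ there are two matroids $M$ and $M'$ of rank
four, realizable over $\QQ$, on which all valuative invariants agree, but with
$\pP_M\ne\pP_{M'}$ and $\pZ_M\ne\pZ_{M'}$.
\end{thm}

We comment on the scope of these results.
\begin{enumerate}
\item By Theorem~\ref{thm:growth}, $n(p)$ has the exact order $\log\log p$ for
almost all primes. There is a constant $c>0$ such that, for large $n$,
\emph{every} prime up to $\exp\exp(cn)$ is exceptional for a matroid with at most
$n$ elements, while no prime beyond $\exp\exp((1+o(1))n\log n)$ is. We do not know
whether the factor $\log n$ can be removed, and we make no attempt to optimize
$K$.
\item Nothing like Theorem~\ref{thm:growth}(1) holds for Schubert varieties. There
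almost all primes need rank at least a constant times $\sqrt{\log p}$ \cite{Hex}.
That bound comes from estimating determinants and counting, as does
Theorem~\ref{thm:growth}(2).
\item For $n\ge12$ at most $2^{n^3/4}$ matroids on $n$ elements are realizable
over a field \cite{N}. The proof of Theorem~\ref{thm:growth}(2) then shows that,
for almost all $p$, the matroid in Theorem~\ref{thm:growth}(1) cannot be
realizable. For this reason our calculations take place in Chow rings of matroids
and not on varieties.
\end{enumerate}

\subsection{Main theorem}
The examples in both theorems come from one construction, which we now describe.
Fix integers $2\le k<N$ and put $n=2N$. Let $E=\{1,1',\dots,N,N'\}$, and for
$S\subset\{1,\dots,N\}$ put
\[
H_S=\bigcup_{i\in S}\{i,i'\}\subset E.
\]
Let $\cS$ be any non-empty family of $k$-element subsets of $\{1,\dots,N\}$. There
is a sparse paving matroid $M_\cS$ of rank $2k$ on $E$ whose bases are all
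$2k$-element sets other than the $H_S$ with $S\in\cS$. Make $\cS$ into a graph by
joining $S$ and $S'$ when $|S\cap S'|=k-1$, and let $\Gamma$ be its adjacency
matrix. Set
\begin{equation}\label{eq:C}
\lambda=(k+1)(N-k),\qquad C=\det(\lambda I-\Gamma).
\end{equation}
Each vertex has degree at most $k(N-k)<\lambda$, so $C$ is a non-zero integer.

\begin{thm}\label{thm:main}
Let $p>n$ be a prime dividing $C$. Then the local intersection form of $M_\cS$ has
smaller rank over $\FF_p$ than over $\QQ$. Consequently $p$ is exceptional for
some interval of $M_\cS$.
\end{thm}

Remarks:
\begin{enumerate}
\item Intervals are defined in \S\ref{sec:not}, and the local intersection form in
\S\ref{sec:what}.
\item If $k=2$ then the interval is $M_\cS$ itself (Lemma~\ref{lem:small}). For
example, take a chain of four lines in $\PP^3$, each meeting the next, with two
general points on each line. Here $N=4$, $\cS=\{12,23,34\}$ and
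$C=204=2^2\cdot3\cdot17$. So $17$ is exceptional for this matroid with eight
elements.
\item To make $C$ divisible by a given prime we write it as an entry in a product
of $2\times2$ matrices. Such products were used to produce torsion in \cite{W1}.
In our case the required word is supplied by Helfgott's theorem on the diameter of
$SL_2(\FF_p)$ \cite{H}. The second exponential appears because a word of
exponential length fits inside a Johnson graph.
\end{enumerate}

\section{Notation}\label{sec:not}

\emph{Matroids and flags:} All matroids are loopless. An \emph{interval} of $M$ is
a minor $(M|G)/F$, where $F\subset G$ are flats. The Boolean matroid on a set $E$
is $B_E$. A \emph{flag} of length $s$ in $E$ is a chain
$\cG=(G_1\subsetneq\dots\subsetneq G_s)$ of non-empty subsets. It is \emph{proper}
if $E$ is not one of them. We set $G_0=\emptyset$ and $G_{s+1}=E$, and call the
sets $G_i\setminus G_{i-1}$, for $1\le i\le s+1$, the \emph{blocks} of $\cG$. The
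last block is empty if $\cG$ is not proper. The symbol $[a\in G]$ means $1$ if
$a\in G$ and $0$ otherwise.

\emph{Chow rings:} Let $M$ have ground set $E$ and rank $d\ge1$. Its Chow ring
$A(M)$ is generated over $\ZZ$ by elements $x_F$ of degree one, one for each
non-empty flat (including $E$). The relations \cite{FY} are
\[
x_Fx_G=0\quad\text{for incomparable $F,G$},\qquad
\sum_{F\ni a}x_F=0\quad\text{for $a\in E$}.
\]
We write $x_\cG=x_{G_1}\cdots x_{G_s}$, and put
\[
\alpha=-x_E,\qquad \beta=\sum_Fx_F=\sum_{F\not\ni a}x_F\quad(\text{any }a\in E).
\]
We use the following standard facts (see \cite[\S\S5--6]{AHK} and
\cite[\S2]{B1}).
\begin{enumerate}
\item[(A1)] $A(M)$ is a free $\ZZ$-module, spanned by the $x_\cG$ for proper flags
of flats $\cG$. There is an isomorphism $\deg_M:A^{d-1}(M)\to\ZZ$ which takes the
value $1$ on each such monomial of degree $d-1$. Extend it by zero to the other
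degrees. Then the pairing $\deg_M(\xi\eta)$ is perfect over $\ZZ$.
\item[(A2)] Let $\cG$ be a proper flag of flats of length $s$. Let
$M_l=(M|G_l)/G_{l-1}$, with classes $\alpha_l,\beta_l\in A(M_l)$. There is a ring
homomorphism $\varphi:A(M)\to\bigotimes_{l=1}^{s+1}A(M_l)$ such that
$\deg_M(x_\cG\xi)=(\bigotimes_l\deg_{M_l})(\varphi(\xi))$ and
\[
\varphi(x_{G_l})=-\alpha_l-\beta_{l+1},\qquad
\varphi(\beta)=\beta_1,\qquad \varphi(\alpha)=\alpha_{s+1}.
\]
\item[(A3)] Suppose that $M$ has $r$ flats of rank one. If $d=1$ then
$\alpha=\beta=0$. If $d=2$ then $\deg_M\alpha=1$ and $\deg_M\beta=r-1$. If $d=3$
then $\deg_M(\alpha\beta)=r-1$.
\end{enumerate}

\section{What has to be calculated}\label{sec:what}

The purpose of this section is to turn Question~\ref{q} into a question about the
ranks of integer matrices. The \emph{local intersection form} of a matroid $M$ of
positive rank is the symmetric matrix
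\[
Q_M=\bigl(\deg_M(\beta\,x_\cF\,x_\cG)\bigr)_{\cF,\cG},
\]
indexed by the proper flags of flats. We call $p$ a \emph{torsion prime} of $M$ if
$Q_M$ has smaller rank over $\FF_p$ than over $\QQ$. The empty matroid has no
torsion primes.

\begin{remark}
Suppose that $M$ is realized by $V\subset\CC^n$. Then $Y_V$ is resolved by the
augmented wonderful variety \cite{B1}. The fibre over the most singular point is
smooth, its cohomology ring is $A(M)$, and its normal bundle has Euler class
$-\beta$. So $Q_M$ is, up to sign, the intersection form of \cite[\S3]{JMW}. The
technique of reading off large torsion from the Euler class of the normal bundle
to a smooth fibre is due to Williamson \cite{W2}.
\end{remark}

Let $p$ be a prime or zero, with $\FF_0=\QQ$ and ${}_0Z_M=Z_M$. Put
\[
{}_pr_M(t)=\sum_j t^j\,
\rk\bigl(\beta:A^{j-1}(M)\otimes\FF_p\to A^{j}(M)\otimes\FF_p\bigr),
\]
and ${}_pr_M=1$ if $M$ is empty. By (A1), the rank of $Q_M$ over $\FF_p$ is
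${}_pr_M(1)$. Ranks can only drop modulo $p$, so $p$ is a torsion prime exactly
when ${}_pr_M\ne{}_0r_M$.

\begin{prop}\label{prop:decomp}
The polynomial $\sum_F{}_pr_{M/F}(t)\,\pZ_{M|F}(t)$, summed over all flats of $M$,
is the same for every prime $p$ and for $p=0$.
\end{prop}

\begin{proof}
We first recall the decomposition theorem of \cite{B3}. The graded M\"obius
algebra of $M$ over $\FF_p$ has a basis $y_F$ indexed by flats, with $y_F$ in
degree $\rk F$. Let $\mathfrak m$ be its ideal of elements of positive degree.
Given a graded module $X$, shift $y_FX$ down by $\rk F$ and let $J_F$ be the image
of the natural map
\begin{equation}\label{eq:costalk}
\{\xi\in y_FX\mid \mathfrak m\xi=0\}\longrightarrow y_FX/\mathfrak my_FX.
\end{equation}
If $X$ is pure, then $X$ is the direct sum over all $F$ of the tensor product of
$J_F$ with the parity module of $M|F$ \cite[Theorem F]{B3}. That parity module has
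Hilbert series $\pZ_{M|F}$. The augmented Chow ring $X=\CH(M)\otimes\FF_p$ is pure
\cite[Example 1.6]{B3}. Moreover $\CH(M)$ is free over $\ZZ$ and satisfies
Poincar\'e duality over $\ZZ$ \cite{La}, so the Hilbert series of $X$ does not
depend on $p$. It is therefore enough to show that, for this $X$, the space $J_F$
has Hilbert series ${}_pr_{M/F}$.

By \cite[\S2]{B1} there is a surjective ring homomorphism
$\varphi_F:\CH(M)\to\CH(M/F)$ with $\deg(y_F\xi)=\deg\varphi_F(\xi)$. It sends the
generator $y_a$ of $\mathfrak m$ to $y_a$ if $a\notin F$, and to zero otherwise.
Poincar\'e duality on both sides shows that $y_F\xi=0$ in $X$ if and only if
$\varphi_F(\xi)=0$ over $\FF_p$. Hence the shifted module $y_FX$ is
$\CH(M/F)\otimes\FF_p$. We may thus assume that $F=\emptyset$ and that $M$ is not
empty.

Again by \cite[\S2]{B1}, the quotient of $\CH(M)$ by the $y_a$ is $A(M)$. Write
$\bar\xi$ for the image of $\xi$. There is an element $x_\emptyset\in\CH^1(M)$,
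killed by every $y_a$, with $\bar x_\emptyset=-\beta$ and
$\deg(x_\emptyset\xi)=\deg_M\bar\xi$. As above, $x_\emptyset X$ is a copy of
$A(M)\otimes\FF_p$, shifted up by one. It lies in the annihilator of
$\mathfrak m$. This annihilator is dual to $X/\mathfrak mX$, so the two have the
same dimension and are equal. Thus \eqref{eq:costalk} is the map
$x_\emptyset\xi\mapsto-\beta\bar\xi$, as required.
\end{proof}

\begin{cor}\label{cor:equiv}
A prime is exceptional for some interval of $M$ if and only if it is a torsion
prime of some interval of $M$.
\end{cor}

\begin{proof}
In Proposition~\ref{prop:decomp} the term $F=E$ is $\pZ_M$ and the term
$F=\emptyset$ is ${}_pr_M$. All other terms involve only proper intervals. By
induction on the rank, ${}_pr={}_0r$ for all intervals if and only if $\pZ=Z$ for
all intervals.
\end{proof}

Large exceptional primes cannot occur in rank less than four.

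\begin{lem}\label{lem:small}
If $M$ has rank at most three and fewer than $p$ elements, then $p$ is not
exceptional for $M$.
\end{lem}

\begin{proof}
The polynomial $\pZ_M$ is palindromic of degree $\rk M$ with constant term $1$
\cite[Theorems B and 1.7]{B3}, so it is determined by its linear coefficient. By
\cite[Proposition 1.9]{B3} this counts the flats $F\neq E$ such that, in every
rank two interval starting at $F$, the number of intermediate flats is congruent
to $1$ modulo $p$. That number lies between $2$ and $p-1$. So only the hyperplanes
are counted, just as in characteristic zero.
\end{proof}

\section{Sparse paving matroids}\label{sec:sparse}

Let $|E|=n>d\ge2$. Let $\cH$ be a family of $d$-element subsets of $E$, any two of
which share at most $d-2$ elements. The $d$-element sets outside $\cH$ are the
bases of a matroid $M$, the \emph{sparse paving} matroid with circuit-hyperplanes
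$\cH$. Its proper flats are the sets of size at most $d-2$, the members of $\cH$,
and the sets of size $d-1$ contained in no member of $\cH$. For $\cH=\emptyset$ we
get the uniform matroid $U=U_{d,n}$. All uniform matroids count as sparse paving,
and then intervals of sparse paving matroids are sparse paving.

We compare $M$ and $U$ by lifting classes to $A(B_E)$. There is a surjective
homomorphism $A(B_E)\to A(M)$ which keeps $x_G$ if $G$ is a flat and kills it
otherwise, and similarly for $U$. For $\emptyset\neq H\subset E$ there is also a
homomorphism
\[
\rho_H:A(B_E)\to A(B_H),
\]
which keeps $x_G$ if $G\subset H$ and kills it otherwise. Each of these maps
visibly respects the relations and sends $\beta$ to $\beta$. Composing them with
degree maps gives linear forms $\deg_M$, $\deg_U$ and $\deg_H$ on $A(B_E)$.

\begin{lem}\label{lem:degree}
We have $\deg_M=\deg_U-\sum_{H\in\cH}\deg_H$.
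\end{lem}

\begin{proof}
By (A1) it suffices to evaluate on $x_\cG$, where $\cG$ is a proper flag of length
$d-1$. If $G_{d-1}\not\subset H$ then $\deg_Hx_\cG=0$. If $G_{d-1}\subsetneq H$
then $|G_i|=i$ for all $i$, and $\deg_Hx_\cG=1$. If $G_{d-1}=H$ then
$\rho_H(x_\cG)=-\alpha\,x_{G_1}\cdots x_{G_{d-2}}$. By (A2) and (A3) this has
degree $-1$ if $|G_{d-2}|=d-2$, and degree $0$ otherwise.

So all terms vanish unless $|G_i|=i$ for $i\le d-2$ and we are in one of the
following cases:
\[
\begin{array}{l|ccc}
G_{d-1}&\deg_M&\deg_U&\sum_H\deg_H\\ \hline
\text{of size $d-1$, in no member of $\cH$}&1&1&0\\
\text{of size $d-1$, in a (unique) member of $\cH$}&0&1&1\\
\text{a member of $\cH$}&1&0&-1
\end{array}
\]
The identity holds in each row.
\end{proof}

\begin{remark}
This is a concrete form of the valuativity of Bergman classes \cite{BEST}. The
intersection form is thus additive in the circuit-hyperplanes. Its rank modulo $p$
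need not be.
\end{remark}

\section{Combinatorics of flags}\label{sec:comb}

We now define the classes on which the intersection form will be evaluated. Fix
$k\ge2$ and put $m=k-1$. Until the end of \S\ref{sec:proof} we allow rational
coefficients, and sums over $\cG$ run over all flags of length $m$ in the ground
set $E$.

Let $\ua=(a_1,\dots,a_j)$ be a sequence of distinct elements of $E$, where $j=m$
or $j=k$. Remembering that $G_k=E$, set
\[
\e_{\ua}(\cG)=\det\bigl([a_s\in G_r]\bigr)_{1\le r,s\le j}.
\]
Subtracting consecutive rows shows that $\e_{\ua}(\cG)=\pm1$ if each of the first
$j$ blocks of $\cG$ contains exactly one entry of $\ua$, and that
$\e_{\ua}(\cG)=0$ otherwise. For two disjoint sequences $\ua,\ub$ of the same
length $j$ define
\begin{equation}\label{eq:u}
u(\ua,\ub)=\sum_{\cG}\e_{\ua}(\cG)\,\e_{\ub}(\cG)\,w(\cG)\,x_\cG\in A^m(B_E),
\qquad w(\cG)=\prod_{i=1}^m\frac1{|G_i|-i}.
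\end{equation}
Here we omit the flags with $\e_{\ua}(\cG)\e_{\ub}(\cG)=0$. The others have
$|G_i|\ge2i$, so $w(\cG)$ makes sense. Its denominator has no prime factor larger
than $|E|$.

Write $\ua^i$ for $\ua$ with its $i$th entry removed. For sequences of length $k$,
expanding both determinants along the last row gives
\begin{equation}\label{eq:laplace}
u(\ua,\ub)=\sum_{i,j=1}^k(-1)^{i+j}u(\ua^i,\ub^j).
\end{equation}

Now suppose that $E$ is divided into pairs $\{i,i'\}$, as in the introduction. Let
$S$ be a set of $m$ or $k$ indices. An \emph{orientation} of $S$ is a pair of
sequences $(\ua,\ub)$ such that $\{a_r,b_r\}$ is the $r$th pair in $H_S$. There
are $2^{|S|}$ orientations. We define
\[
u_S=\text{the average of $u(\ua,\ub)$ over all orientations of $S$.}
\]

\begin{lem}\label{lem:restrict}
Let $S,S'$ have $k$ elements and put $H=H_{S'}$. If $|S\cap S'|\ge m$ then
$\rho_H(u_S)$ is the class $u_{S\cap S'}$ for the ground set $H$. Otherwise
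$\rho_H(u_S)=0$.
\end{lem}

\begin{proof}
Consider first sequences of length $m$. If both lie in $H$, then $\rho_H$ sends
\eqref{eq:u} to the same expression for the ground set $H$. If not, it sends
\eqref{eq:u} to zero, because every flag in the sum has all entries of both
sequences inside $G_m$. Now apply this to \eqref{eq:laplace}. If $S=S'$ then all
terms survive. If exactly one pair of $H_S$, say the $l$th, lies outside $H$, then
only the term $i=j=l$ survives. If two or more lie outside $H$, none does.
\end{proof}

\section{The uniform matroid}\label{sec:uniform}

Call a flag of length $m$ \emph{even} if $|G_i|=2i$ for $1\le i\le m$. For
disjoint sequences $\ua,\ub$ of length $k$ put
\[
z_{\ua,\ub}(\cG)=
\begin{cases}\e_{\ua}(\cG)\e_{\ub}(\cG)&\text{if $\cG$ is even,}\\
0&\text{otherwise.}\end{cases}
\]
Let $\kappa=(-1)^m/k!$.

\begin{prop}\label{prop:uniform}
Let $U$ be the uniform matroid of rank $2k$ on a set $E$ with $n\ge2k$ elements.
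For every flag $\cG$ of length $m$ in $E$,
\[
\deg_U\bigl(\beta\,u(\ua,\ub)\,x_\cG\bigr)=\kappa\,(n-k)\,z_{\ua,\ub}(\cG).
\]
\end{prop}

\begin{proof}
Suppose that two entries of $\ua$ lie in the same block of $\cG$. The
transposition exchanging them preserves $\deg_U$, $\beta$ and $x_\cG$, and it
negates $u(\ua,\ub)$. So both sides vanish. The same holds for $\ub$. Both sides
also vanish if $\cG$ is not a flag of flats of $U$. After reordering $\ua$ and
$\ub$ we may therefore assume that $\cG$ is a flag of flats with
\begin{equation}\label{eq:trace}
G_i\cap(\ua\cup\ub)=F_i:=\{a_1,b_1,\dots,a_i,b_i\}\qquad(1\le i\le m).
\end{equation}

Proper flats of $U$ have at most $2m+1$ elements. So the flags of flats satisfying
\eqref{eq:trace} are $\cF=(F_1,\dots,F_m)$ and
\[
\cF^{c,i}=(F_1,\dots,F_{i-1},F_i\cup c,\dots,F_m\cup c),
\]
where $1\le i\le m$ and $c$ is one of the $n-2k$ elements outside $\ua\cup\ub$. It
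is convenient to set $\cF^{c,k}=\cF$. The coefficient of $x_{\cF^{c,i}}$ in
$u(\ua,\ub)$ is
\begin{equation}\label{eq:weights}
w(\cF^{c,i})=\prod_{l<i}\frac1l\,\prod_{l=i}^m\frac1{l+1}=\frac i{k!}
\qquad(1\le i\le k).
\end{equation}
No other term of $u(\ua,\ub)$ contributes. Indeed, the $i$th member of any flag in
\eqref{eq:u} meets $\ua\cup\ub$ in $2i$ elements. If it is comparable with $G_i$,
then this intersection is $F_i$.

Write $\langle\cG,\cG'\rangle=(-1)^m\deg_U(\beta x_\cG x_{\cG'})$. We claim that,
for $1\le i\le m$,
\begin{equation}\label{eq:pairings}
\langle\cF,\cF\rangle=n-2k+1,\qquad
\langle\cF^{c,i},\cF^{c,i}\rangle=2,\qquad
\langle\cF^{c,i},\cF^{c,i+1}\rangle=-1,
\end{equation}
and that all other pairings between these flags vanish. The vanishing holds
because $F_i\cup c$ is incomparable with $F_{i+1}$, and $F_m\cup c$ is
incomparable with $F_m\cup c'$ for $c\ne c'$. For \eqref{eq:pairings} we apply
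(A2) to the union of the two flags. We must expand
$\beta_1\prod_l(-\alpha_l-\beta_{l+1})$, where $l$ runs over the positions of the
common members. In each case a single monomial survives.
\begin{enumerate}
\item For $\langle\cF,\cF\rangle$ there are $m$ Boolean intervals of rank two,
followed by $U_{2,n-2m}$. The monomial is $(-1)^m\beta_1\cdots\beta_{m+1}$, and
$\beta_{m+1}$ has degree $n-2m-1=n-2k+1$.
\item For $\langle\cF^{c,i},\cF^{c,i}\rangle$ the $i$th interval is Boolean of
rank three, the last has rank one, and the rest are Boolean of rank two. The
monomial is $(-1)^m\beta_1\cdots\beta_i\,\alpha_i\cdots\alpha_m$, and
$\alpha_i\beta_i$ has degree $2$.
\item For $\langle\cF^{c,i},\cF^{c,i+1}\rangle$ the union is
$(F_1,\dots,F_i,F_i\cup c,\dots,F_m\cup c)$. All members except $F_i$ and
$F_i\cup c$ are common. The intervals numbered $i+1$ and $m+2$ have rank one, and
the rest are Boolean of rank two. The monomial is
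$(-1)^{m-1}\beta_1\cdots\beta_i\,\alpha_{i+2}\cdots\alpha_{m+1}$.
\end{enumerate}
This proves the claim.

Now combine \eqref{eq:weights} and \eqref{eq:pairings}. For $\cG=\cF^{c,i}$ with
$i\le m$, the left hand side in the proposition is
$\kappa\,(2i-(i-1)-(i+1))=0$. For $\cG=\cF$ it is
\[
\kappa\,\bigl(k(n-2k+1)-(k-1)(n-2k)\bigr)=\kappa\,(n-k).\qedhere
\]
\end{proof}

\begin{remark}
The functions $z_{\ua,\ub}$ are the polytabloids of shape $(n-2m,2^m)$. This
Specht module occurs in the coefficient of $t^m$ in the equivariant
Kazhdan--Lusztig polynomial of $U$ when $n>2k$ \cite{GPY}. We will not need this.
\end{remark}

\section{Exchange lemma}\label{sec:exchange}

The next lemma measures the interaction between two neighbouring
circuit-hyperplanes.

\begin{lem}\label{lem:exchange}
Let $T\subset S$ with $|T|=m$ and $|S|=k$, and take $H=H_S$ as the ground set.
Then in $A(B_H)$ we have
\[
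\beta u_T=\theta\,\beta u_S,\qquad\text{where }\theta=\frac2{k(k+1)}.
\]
\end{lem}

We deduce it from a linear relation between the classes \eqref{eq:u}.

\begin{lem}\label{lem:relation}
Let $\ua,\ub$ be disjoint sequences of length $m$ in a ground set $H$, and fix an
entry of $\ub$. Let $\ub(e)$ be the result of replacing this entry by $e$. Then
\[
\sum_e\beta\,u(\ua,\ub(e))=0,
\]
where $e$ runs over the elements of $H$ which occur neither in $\ua$ nor among the
other entries of $\ub$.
\end{lem}

\begin{proof}
Given functions $f_1,\dots,f_m$ on the non-empty subsets of $H$, set
\[
D(f_1,\dots,f_m)=\det\Bigl(\sum_{G\ni a_r}f_s(G)\,x_G\Bigr)_{1\le r,s\le m}.
\]
This is multilinear and alternating. By the linear relations in $A(B_H)$, it
vanishes if some $f_s$ is the constant function $1$. The Cauchy--Binet formula and
the quadratic relations give
\begin{equation}\label{eq:CB}
D(f_1,\dots,f_m)=\sum_\cG\e_{\ua}(\cG)\det\bigl(f_s(G_r)\bigr)\,x_\cG.
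\end{equation}

For $e\notin\ua$ define $g_e(G)=1/|G\setminus\ua|$ if $e\in G$, and $g_e(G)=0$
otherwise. If $\e_{\ua}(\cG)\ne0$ then $|G_i\setminus\ua|=|G_i|-i$. Hence
$u(\ua,\ub)=D(g_{b_1},\dots,g_{b_m})$. Moreover
\[
\sum_{e\notin\ua}g_e=1-h,
\]
where $h(G)$ is $1$ if $G\subset\ua$ and $0$ otherwise. As $D$ is alternating, the
sum in the lemma is therefore $-\beta D(g_{b_1},\dots,h,\dots,g_{b_m})$.

Expand this by \eqref{eq:CB}. Any flag which contributes has a member inside
$\ua$, so $G_1\subset\ua$. It also has $\e_{\ua}(\cG)\ne0$, so $G_1$ is a singleton
$\{a\}$. But $\beta x_{\{a\}}=\sum_{G\not\ni a}x_Gx_{\{a\}}=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let $v_{ij}$ be the average of $(-1)^{i+j}\beta u(\ua^i,\ub^j)$ over all
orientations $(\ua,\ub)$ of $S$. Then $\beta u_S=\sum_{i,j}v_{ij}$ by
\eqref{eq:laplace}, and $\beta u_T$ is one of the $v_{ii}$. Exchanging $\ua$ and
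$\ub$ shows that $v_{ij}=v_{ji}$.

Fix $i\ne j$. Apply Lemma~\ref{lem:relation} to $\ua^i,\ub^i$ and the entry $b_j$,
and average over orientations. There are three terms, namely $e=b_j$, $b_i$ and
$a_i$. The first gives $v_{ii}$. In the second, the new sequence is a
rearrangement of $\ub^j$ of sign $(-1)^{i+j+1}$, so it gives $-v_{ij}$. The third
also gives $-v_{ij}$, because reversing the $i$th pair exchanges $a_i$ with $b_i$
and leaves $\ua^i$ and $\ub^i$ unchanged.

Hence $v_{ii}=2v_{ij}=2v_{ji}=v_{jj}$, and so
\[
\beta u_S=\Bigl(k+\frac{k(k-1)}2\Bigr)\beta u_T=\theta^{-1}\beta u_T.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We return to the matroid $M=M_\cS$ of rank $2k$ on $E$, where $|E|=n=2N$. Let $U$
be the uniform matroid of rank $2k$ on $E$. For $S\in\cS$ define a linear form on
$A^m(B_E)$ by
\begin{equation}\label{eq:zS}
z_S(\xi)=\frac1{\kappa k}\deg_{H_S}(\beta u_S\xi).
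\end{equation}
The matroid $B_{H_S}$ is uniform of rank $2k$ on $2k$ elements. So
Proposition~\ref{prop:uniform} shows that $z_S(x_\cG)$ is the average of
$z_{\ua,\ub}(\cG)$ over the orientations of $S$. (Both are zero if
$G_m\not\subset H_S$.) The same proposition, applied to $U$, then gives
\begin{equation}\label{eq:onU}
\deg_U(\beta u_S\xi)=\kappa\,(n-k)\,z_S(\xi).
\end{equation}
By Lemmas~\ref{lem:restrict} and~\ref{lem:exchange}, for $S,S'\in\cS$ we have
\begin{equation}\label{eq:onH}
\deg_{H_{S'}}(\beta u_S\xi)=\kappa k\,(I+\theta\Gamma)_{SS'}\,z_{S'}(\xi).
\end{equation}
Now $(n-k)I-k(I+\theta\Gamma)=\frac2{k+1}(\lambda I-\Gamma)$, with $\lambda$ as in
\eqref{eq:C}. Substituting \eqref{eq:onU} and \eqref{eq:onH} into
Lemma~\ref{lem:degree}, we arrive at the key formula
\begin{equation}\label{eq:key}
\deg_M(\beta u_S\xi)=\frac{2\kappa}{k+1}\sum_{S'\in\cS}
(\lambda I-\Gamma)_{SS'}\,z_{S'}(\xi)\qquad\text{for all }\xi\in A^m(B_E).
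\end{equation}
Finally, put $\xi=u_{S'}$ in \eqref{eq:onH} and use \eqref{eq:zS}. We get
\begin{equation}\label{eq:gram}
z_{S'}(u_S)=\nu\,(I+\theta\Gamma)_{SS'},
\end{equation}
where $\nu=z_S(u_S)$. This number does not depend on $S$, and it is calculated in
Lemma~\ref{lem:nu} below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda$ be the degree $m$ part of $A(B_E)$ with coefficients in $\ZZ_{(p)}$.
Give it the symmetric form $\deg_M(\beta\xi\eta)$. Since $p>n$, each $u_S$ lies in
$\Lambda$ and each $z_S$ maps $\Lambda$ to $\ZZ_{(p)}$. The numbers $\kappa$,
$\theta$ and $\nu$ are units in $\ZZ_{(p)}$, the last by Lemma~\ref{lem:nu}.

As $p$ divides $C$, there is a vector $c\in\ZZ^\cS$, non-zero modulo $p$, with
$\Gamma c\equiv\lambda c\pmod p$. Put $u=\sum_Sc_Su_S$. By \eqref{eq:key}, the
image of $u$ in $\Lambda/p\Lambda$ lies in the radical of the form.

Suppose that $p$ is not a torsion prime of $M$. The rank of our form is that of
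$\beta:A^m(M)\to A^{m+1}(M)$, so it is the same over $\FF_p$ as over $\QQ$. Hence
the radical of $\Lambda$ maps onto the radical of $\Lambda/p\Lambda$. Choose $u'$
in the radical of $\Lambda$ with $u'\equiv u$ modulo $p\Lambda$. Put $\xi=u'$ in
\eqref{eq:key}. Because $C\ne0$, we find that $z_S(u')=0$ for all $S\in\cS$.
Therefore $z_S(u)\equiv0\pmod p$ for all $S\in\cS$. On the other hand,
\eqref{eq:gram} gives
\[
z_S(u)\equiv\nu\,(1+\theta\lambda)\,c_S=\nu\,\frac{n-k}k\,c_S\pmod p.
\]
This forces $c\equiv0\pmod p$, which is a contradiction. So $p$ is a torsion prime
of $M$. The last assertion of the theorem follows from Corollary~\ref{cor:equiv}.
\end{proof}

\begin{lem}\label{lem:nu}
We have $\displaystyle\nu=\frac1{m!}\prod_{j=2}^k\binom{j+1}2$.
\end{lem}

\begin{proof}
Let $S$ be a set of $j\ge1$ indices. For an ordered partition
$\pi=(\pi_1,\dots,\pi_j)$ of $H_S$ into two-element sets, let $\zeta_S(\pi)$ be
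the average over orientations of
\[
\det\bigl([a_s\in\pi_r]\bigr)\det\bigl([b_s\in\pi_r]\bigr).
\]
Put $\sigma_j=\sum_\pi\zeta_S(\pi)^2$. Clearly $\sigma_1=1$.

Now let $|S|=k$. The form $z_S$ is supported on the even flags in $H_S$, where it
takes the value $\zeta_S$ of the sequence of blocks. Every even flag has
$w(\cG)=1/m!$. Hence $z_S(u_S)=\sigma_k/m!$.

Let $T\subset S$ have $m$ elements. An even flag occurring in $u_T$ has $G_m=H_T$,
and for its blocks in $H_S$ we have
$\zeta_S(\pi_1,\dots,\pi_k)=\zeta_T(\pi_1,\dots,\pi_m)$. Hence
$z_S(u_T)=\sigma_{k-1}/m!$. But $z_S(u_T)=\theta z_S(u_S)$ by \eqref{eq:zS} and
Lemma~\ref{lem:exchange}. So $\sigma_k=\binom{k+1}2\sigma_{k-1}$. This holds for
every $k\ge2$, which gives the formula.
\end{proof}

\section{Finding a given prime}\label{sec:primes}

It remains to choose $\cS$. For $a\in\FF_p$ let
\[
X_a=\begin{pmatrix}a&-1\\1&0\end{pmatrix}\in SL_2(\FF_p).
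\]
The top left entry of $X_{d_1}\cdots X_{d_\ell}$ is the determinant of the
tridiagonal matrix with diagonal $d_1,\dots,d_\ell$ and entries $-1$ next to the
diagonal.

Helfgott \cite{H} proved that, for every generating set, the Cayley graph of
$SL_2(\FF_p)$ has diameter $O((\log p)^c)$, with absolute constants. We need words
without inverses. That this costs little is a result of Babai \cite{Ba}, and we
include a short argument.

\begin{lem}\label{lem:words}
There is an absolute constant $K_0$ with the following property. If $a\ne b$ in
$\FF_p$, then every element of $SL_2(\FF_p)$ is a product of at most
$L(p):=K_0(\log_2 p)^{K_0}$ factors, each equal to $X_a$ or $X_b$.
\end{lem}

\begin{proof}
The matrices $X_aX_b^{-1}$ and $X_b^{-1}X_a$ are non-trivial upper and lower
unitriangular matrices. So $X_a$ and $X_b$ generate $G=SL_2(\FF_p)$. Let $\delta$
be the diameter of the Cayley graph. Let $W_r$ be the set of products of at most
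$r$ factors $X_a,X_b$, and put $f(g)=|W_rg\setminus W_r|$. Then
$f(gh)\le f(g)+f(h)$ and $f(g^{-1})=f(g)$. The average of $f$ over $G$ is
$|W_r|(1-|W_r|/|G|)$.

If $|W_r|\le|G|/2$, it follows that $f(X_a)$ or $f(X_b)$ is at least
$|W_r|/(2\delta)$. Then $|W_{r+1}|\ge(1+\frac1{2\delta})|W_r|$. Hence
$|W_r|>|G|/2$ for some $r=O(\delta\log p)$, and for this $r$ we have $W_{2r}=G$.
Now apply Helfgott's bound for $\delta$.
\end{proof}

By a \emph{caterpillar} we mean a path with one extra leaf attached to some of its
vertices.

\begin{lem}\label{lem:embed}
Let $k=2r+2$ and $N=2k$. Every caterpillar whose path has at most $2^r$ vertices
is the graph of a family $\cS$ of $k$-element subsets of $\{1,\dots,N\}$.
\end{lem}

\begin{proof}
The $k$-element sets which contain exactly one of $2i-1$ and $2i$ for each $i$
form the graph of the cube $\{0,1\}^k$. So it suffices to find the caterpillar as
an induced subgraph of this cube.

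If $v_1,\dots,v_\ell$ is an induced path in $\{0,1\}^s$, then
\[
v_100,\ \dots,\ v_\ell00,\ v_\ell01,\ v_\ell11,\ \dots,\ v_111
\]
is an induced path in $\{0,1\}^{s+2}$. Hence $\{0,1\}^{2r}$ contains an induced
path $v_1,\dots,v_\ell$ for each $\ell\le2^r$. In $\{0,1\}^{2r+2}$ take the path
$v_i00$. Where a leaf is required, use $v_i01$ if $i$ is odd and $v_i10$ if $i$ is
even. This creates no further edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(1)]
By (A3), $p$ is a torsion prime of $U_{2,p+1}$. By Corollary~\ref{cor:equiv}, this
takes care of any finite set of primes, at the cost of increasing $K$. So let $p$
be large. Put $r=\lceil\log_2L(p)\rceil$, $k=2r+2$ and $N=2k$. Then
$n=4k=O(\log\log p)$. In particular $p>n$, and $\lambda=k(k+1)$ is non-zero modulo
$p$.

By Lemma~\ref{lem:words} we can write $X_0=X_{d_1}\cdots X_{d_\ell}$, where
$1\le\ell\le2^r$ and each $d_i$ is $\lambda$ or $\lambda-\lambda^{-1}$. Take a
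path with $\ell$ vertices, and attach a leaf to the $i$th vertex whenever
$d_i=\lambda-\lambda^{-1}$. Let $\cS$ be the family given by
Lemma~\ref{lem:embed}. Eliminate the leaves from $\lambda I-\Gamma$ over $\FF_p$.
This shows that $C$ is congruent to a power of $\lambda$ times the top left entry
of $X_0$, which is zero. So $p$ divides $C$.

By Theorem~\ref{thm:main}, $p$ is exceptional for an interval of $M_\cS$. Some
contraction of this interval by a flat has $\pP\ne P$. It is sparse paving and has
at most $n$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(2) and (3)]
Let $M$ have at most $n$ elements. A proper flag is determined by the position of
the block containing each element, so $Q_M$ has at most $n^n$ rows. By (A2), each
entry is a signed sum of the degrees of at most $2^n$ monomials, in which every
$\alpha_l$ and $\beta_l$ occurs at most once. By (A3), each of these degrees is at
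most the product of the block sizes, and so at most $2^n$. Thus the entries of
$Q_M$ are at most $4^n$ in absolute value.

Every torsion prime of $M$ divides a fixed non-zero minor of $Q_M$ of maximal
size. Hence
\begin{equation}\label{eq:height}
\prod_{p\text{ a torsion prime of }M}p\ \le\ (4n)^{n^{n+1}}.
\end{equation}
If $n(p)\le n$, then by Corollary~\ref{cor:equiv} $p$ is a torsion prime of a
matroid with at most $n$ elements. So $\log\log p\le(1+o(1))\,n\log n$, which
gives (3).

A matroid is determined by its set of bases, so up to isomorphism there are at
most $2^{2^n}$ matroids with at most $n$ elements. By \eqref{eq:height}, for large
$n$ the number of primes with $n(p)\le n$ is at most
\[
2^{2^n}n^{n+1}\log_2(4n)\le2^{2^{n+1}}.
\]
Taking $n=\lfloor\log_2\log_2x\rfloor-2$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
Take $k=2$ and $N=\lceil4L(p)\rceil+4$, and let $p$ be large enough that $p>3N$. A
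family $\cS$ is now the set of edges of a graph on $\{1,\dots,N\}$, and $\Gamma$
is the adjacency matrix of its line graph.

\emph{The matroid $M$.} Put $\mu=\lambda+2=3N-4$. In $\FF_p$ let $a=\mu-2$ and
$b=\mu-3-(\mu-1)^{-1}$. These are distinct, since $a-b=\mu/(\mu-1)$. By
Lemma~\ref{lem:words} there are $d_1,\dots,d_\ell\in\{a,b\}$, with $\ell\le L(p)$,
such that
\[
X_{\mu-1}X_{d_1}\cdots X_{d_\ell}X_{\mu-1}=X_0.
\]
Take a path $v_0,\dots,v_{\ell+1}$ and attach a leaf to $v_i$ whenever $d_i=b$.
Let $\cS$ be the set of edges of this tree. It has $h\le2\ell+1$ elements.

Let $Y$ be the unsigned vertex-edge incidence matrix of the tree. Then
$\Gamma=Y^TY-2I$. There is one more vertex than there are edges, so
\[
\mu C=\mu\det(\mu I-Y^TY)=\det(\mu I-YY^T).
\]
The last matrix has entry $-1$ for each edge. Its diagonal entry at a vertex is
$\mu$ minus the degree of that vertex. Eliminating the attached leaves over
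$\FF_p$ gives the tridiagonal matrix with diagonal
$\mu-1,d_1,\dots,d_\ell,\mu-1$, which is singular. So $p$ divides $C$. By
Theorem~\ref{thm:main} and Lemma~\ref{lem:small}, $p$ is exceptional for
$M=M_\cS$ and for none of its proper intervals. Hence $\pZ_M\ne Z_M$ and
$\pP_M\ne P_M$.

\emph{The matroid $M'$.} Let $M'=M_{\cS'}$, where $\cS'$ consists of $h$ disjoint
edges. This is possible because $2h\le N$. The group
$(\mathfrak S_4\wr\mathfrak S_h)\times\mathfrak S_{n-4h}$ acts on $M'$. A pair of
proper flags of flats involves at most eight elements, so the number of orbits on
such pairs is bounded by an absolute constant. The symmetric integer matrix
$Q=Q_{M'}$ commutes with this action. Its minimal polynomial therefore has bounded
degree. It equals $g(t)$ or $tg(t)$, where $g\in\ZZ[t]$ is monic and $g(0)\ne0$.

The size of $Q$ is $n^{O(1)}$, and so are its entries, by (A2) and (A3). Hence
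$|g(0)|\le n^{O(1)}$. As $n=(\log p)^{O(1)}$, this is less than $p$ when $p$ is
large. Then $t$ and $g(t)$ generate the unit ideal of $\ZZ_{(p)}[t]$. So over
$\ZZ_{(p)}$ the operator $Q$ is the direct sum of a zero map and an invertible
map, and $p$ is not a torsion prime of $M'$. By Lemma~\ref{lem:small} and
Corollary~\ref{cor:equiv}, it is not a torsion prime of any proper interval
either. Corollary~\ref{cor:equiv} now gives $\pZ_{M'}=Z_{M'}$, and hence
$\pP_{M'}=P_{M'}$.

\emph{Comparison.} By a theorem of Derksen and Fink \cite{DF}, every valuative
invariant is determined by the number of orderings of the ground set with each
possible sequence of ranks of initial segments. In a sparse paving matroid of rank
four, this sequence depends only on whether the first four elements form a
circuit-hyperplane. Both $M$ and $M'$ have $n$ elements and $h$
circuit-hyperplanes, so all valuative invariants agree on them. In particular
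$P_M=P_{M'}$ and $Z_M=Z_{M'}$. It follows that $\pP_M\ne\pP_{M'}$ and
$\pZ_M\ne\pZ_{M'}$.

Finally, $\cS$ and $\cS'$ are forests. In either case, order the vertices so that
each is joined to at most one earlier vertex, and place the elements of $E$ in
$\PP^3(\QQ)$ in this order. Choose the point $j$ generically. If $j$ is joined to
an earlier vertex $i$, choose $j'$ generically on the plane through $i$, $i'$ and
$j$. This plane contains no other point placed so far. Otherwise choose $j'$
generically. Then the only dependent sets of size four are the prescribed ones. So
$M$ and $M'$ are realizable over $\QQ$.
\end{proof}

\end{document}
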